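\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DS}{\operatorname{DS}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Vac}{\mathit{Vac}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\da}{\dot{\alpha}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
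\newcommand{\vac}{|0\rangle}
\newenvironment{thm}[1]{\label{#1}{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}[1]{\label{#1}{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}[1]{\label{#1}{\bf Lemma.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title[DS functor and admissible vacuum modules]
{On DS functor and admissible vacuum modules: a proof by wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gorelik and Serganova that a
DS functor of maximal rank takes a simple vacuum module of principal
admissible level to a simple vacuum module.
\end{abstract}
\maketitle

\section{Introduction}
An odd element $x$ of a Lie superalgebra $\fg$ with $[x,x]=0$ acts as a
differential on every $\fg$-module $N$. The cohomology $\DS_x(N)$ is a module
over $\fg_x:=\DS_x(\fg)$. This is the functor of Duflo and Serganova~\cite{DS}.

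Let $\fg=\dg^{(1)}$ be a non-twisted affine Lie superalgebra and let
$\Vac_k(\fg)$ be its simple vacuum module of level $k$. For $x\in\dg$ of
maximal rank, Gorelik and Serganova~\cite{GS} obtained the isomorphism
\begin{equation}\label{main}
\DS_x(\Vac_k(\fg))\cong \Vac_k(\fg_x)
\end{equation}
in two situations: for $k\in\ZZ_{\geq 0}$ if $\dg_x\neq\CC$
(\cite{GS}, Thm.~2.2), and for principal admissible $k$ if $\dg_x$ is a
simple Lie algebra and $\dg\neq B(n+1|n)$ (\cite{GS}, Thm.~4.4.2 and Cor.~4.6).
The proof of the second result passes through vertex algebras and rests on
three substantial theorems: the character formula of Gorelik and
Kac~\cite{GK}, Fiebig's result on the category $\CO$~\cite{F}, and Arakawa's
classification of modules at admissible level~\cite{A}. For
$\dg_x=\osp(1|2l)$ the analogues of the last two are taken as hypotheses.
Recently Arakawa, Dai and Song~\cite{ADS} used free fields to
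treat two orthosymplectic families at levels which are not principal admissible.

In this paper we prove~(\ref{main}) for all principal admissible levels,
integral or not, whenever $\dg_x\neq\CC$; see Theorem~\ref{thmmain}. This
includes the cases $\dg=B(n+1|n)$, $\dg=D(n+2|n)$ and $\dg_x=\osp(1|2l)$.
The proof of~(\ref{main}) uses none of the three theorems above, no
vertex algebras and no information on the maximal submodule of the vacuum
module. It also avoids Lemma~4.7 of~\cite{GS}, which does not hold as stated
(see~\S~\ref{remgap}).

The idea is as follows. At an integral level the Casimir operator,
combined with integrability, rules out any extra singular vector in
$\DS_x(\Vac_k(\fg))$. At a level with denominator $u$ we move the
Borel subalgebra along a segment, crossing only non-integral walls, until we
reach the wall of the integral root $u\delta-\theta$. The vacuum module
is replaced by a simple module which is integrable for this root, so the same
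argument applies to it. What has to be checked is that a singular vector of
the cohomology survives each crossing. For a root of $\fg_x$ this holds because
$x$ commutes with localization. For the other non-isotropic roots which occur, one
of the two root vectors lies in $[x,\fg]$, and inverting it kills the cohomology.

The Casimir argument is adapted from~\cite{GS}, \S~2.3. The functor $T_f$
below is Arkhipov's twisting functor~\cite{Ar} without the twist; for
localization at root vectors see also~\cite{M}. Twisting functors and odd
reflections were used to cross non-integral walls by Cheng, Mazorchuk and
Wang~\cite{CMW}. The closest earlier work in the affine case is~\cite{GS2}, where
Enright functors serve to make an integral root simple and Arakawa's theorem
is extended to $\osp(1|2l)$. Our contribution is to follow $\DS_x$ across the
walls of roots outside $\fg_x$ and to deduce~(\ref{main}) from this.

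Section~\ref{sect1} fixes notation. Section~\ref{sect2} describes what happens
at a single wall, and Section~\ref{sect3} contains the theorem and its proof.
Three facts about the finite root systems are checked in the Appendix.

\section{Preliminaries}\label{sect1}
Let $\dg$ be one of $\fsl(m|n)$ with $m>n$, $\fgl(n|n)$, $\osp(m|2n)$, $G(3)$,
$F(4)$, with Cartan subalgebra $\dot\fh$ and root system $\dD$. We assume
that $\dg$ has isotropic roots, since otherwise $x=0$. The invariant form is
normalized as in~\cite{GS}; the values which we need are listed in the
Appendix. Set
$$\fg=\dg[t,t^{-1}]\oplus\CC K\oplus\CC d,\qquad
\fh=\dot\fh\oplus\CC K\oplus\CC d,$$
and let $\Delta$ be the root system of $\fg$. The form identifies $\fh$ with
$\fh^*$, so that $K=\delta$ and $d=\Lambda_0$. We put $\sgn\alpha=1$ for even
roots and $\sgn\alpha=-1$ for odd ones. Modules are considered up to a change
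of parity.

\subsection{DS functor}\label{choice}
Fix an odd $x\in\dg$ with $[x,x]=0$. The elements of $[x,\fg]$ act by zero on
each $\DS_x(N)$, and a short exact sequence of $\fg$-modules gives a periodic
long exact sequence of $\fg_x$-modules.

We use the following facts from~\cite{DS}, Thm.~4.2 and Lemma~6.3. Under the
group of $\dg_{\bar 0}$ the element $x$ is conjugate to one of the form
\begin{equation}\label{eqx}
x=\sum_{\beta\in S}x_\beta,\qquad 0\neq x_\beta\in\dg_\beta,
\end{equation}
where $S$ is a linearly independent set of mutually orthogonal isotropic roots.
The rank of $x$ is $|S|$. For $x$ as in~(\ref{eqx}) one has $S\subset[x,\dg]$,
and the centralizer of $x$ is $\dg_x\oplus[x,\dg]$, where $\dg_x$ is a
subalgebra with the root system
$$\dD_x=(\dD\cap S^\perp)\setminus(\pm S).$$
Hence $\fg_x$ is the affinization of $\dg_x$; we denote its root system by
$\Delta_x$.

The group of $\dg_{\bar 0}$ acts on $\Vac_k(\fg)$, so we may assume~(\ref{eqx}).
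{\em From now on the rank of $x$ is maximal and $\dg_x\neq\CC$.} The last
condition excludes $D(n+1|n)$. Either $\dg_x=0$, or $\dg_x$ is a semisimple Lie
algebra or $\osp(1|2l)$. In the latter cases the form is positive definite on
$E_x:=\RR\dD_x$. We fix positive roots $\dD_x^+$ and let $\dot\rho_x$ be their Weyl
vector.

Since $x$ commutes with $S^\perp\subset\fh$, each weight of $\DS_x(N)$ agrees on
$S^\perp$ with a weight of $N$, if $N$ is a weight module. We view the weights of
$\DS_x(N)$ as elements of $\CC\dD_x\oplus\CC\delta\oplus\CC\Lambda_0$.

\subsection{Principal admissible levels}
Let $h^\vee$ be the dual Coxeter number of $\dg$ and let $r^\vee$ be its lacity,
so that $2/r^\vee$ is the least non-zero value of $|(\da,\da)|$ on $\dD$. The
number $r^\vee h^\vee$ is an integer. By~\cite{GS}, \S~4.3, the principal
admissible levels are given by
\begin{equation}\label{level}
k+h^\vee=\frac{p+h^\vee}{u},\qquad p\in\ZZ_{\geq0},\quad u\in\ZZ_{>0},\quad
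\gcd\bigl(r^\vee(p+h^\vee),u\bigr)=1.
\end{equation}
For $u=1$ these are the non-negative integers.

\subsection{}
\begin{lem}{lemroots}
Assume that $\dg_x\neq0$.

(i) The form $r^\vee(-,-)$ is integral and even on $\ZZ\dD$.

(ii) Let $\zeta\in E_x$ be positive on $\dD_x^+$, and let $\theta\in\dD_x$ be a
root for which $(\zeta,\theta)$ is maximal. Then $(\zeta,\da)\leq(\zeta,\theta)$
for all $\da\in\dD$. If $\dg\neq B(n+1|n)$, then $(\theta,\theta)=2$ and
$(\theta,\da)\leq1$ for all $\da\in\dD\setminus\{\theta\}$.

(iii) Let $\da\in\dD\setminus\dD_x$ be non-isotropic and not orthogonal to $E_x$.
Then $\da$ is even, and one of the root spaces $\dg_{\pm\da}$ lies in $[x,\dg]$.
\end{lem}

The proof is in the Appendix.

\subsection{Casimir operator}\label{Casimir}
For a tensor $C=\sum a\otimes b\in\dg\otimes\dg$ consider the operator
$$Q(C)=\sum\Bigl(ab+2\sum_{j>0}(at^{-j})(bt^j)\Bigr)$$
on a restricted $\fg$-module. Let $B$ and $B_x$ be the Casimir tensors of $\dg$
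and $\dg_x$. The Casimir operator $\Omega=2(K+h^\vee)d+Q(B)$ commutes with $\fg$
(see~\cite{K}, \S~12.8), so it is zero on $\Vac_k(\fg)$. For $\dg=\fgl(n|n)$ and
$k\neq0$ the same is true after adding $k^{-1}I\otimes I$ to $B$, where $I$ is
the identity matrix.

As in~\cite{GS}, \S~1.3, $\Omega$ induces on the cohomology the operator
$\Omega_x=2(K+h^\vee)d+Q(B_x)$. Indeed, $B$ corresponds to the identity map of
$\dg$, so its class in $\DS_x(\dg\otimes\dg)=\dg_x\otimes\dg_x$ is $B_x$.
(For $\fgl(n|n)$ this space is zero, so the extra term is harmless.) Thus
$B-B_x=[x,C]$ for some $C$, and $Q(B)-Q(B_x)=[x,Q(C)]$.

For the same reason the Casimir element of $\dg_x$ acts on $\dg_x$ by $2h^\vee$.
A root $\theta$ as in Lemma~\ref{lemroots} is a highest weight in $\dg_x$, so
\begin{equation}\label{hvee}
(\theta+2\dot\rho_x,\theta)=2h^\vee .
\end{equation}

\section{Crossing a non-integral wall}\label{sect2}
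In this section $\dg_x\neq0$.

\subsection{Walls}
Let $\phi\in\Lambda_0+\RR\dD$ be orthogonal to no root, and let $\fn_\phi$ be
the sum of the root spaces $\fg_\alpha$ with $(\alpha,\phi)>0$. A non-zero weight
vector of a $\fg$-module (resp., of a $\fg_x$-module) is {\em $\phi$-singular} if
it is killed by $\fn_\phi$ (resp., by $\fn_\phi\cap\fg_x$). A weight is
{\em $\phi$-primitive} for a module if it is the weight of a $\phi$-singular
vector in some quotient. We write $L_\phi(\lambda)$ for the simple $\fg$-module
with a $\phi$-singular vector of weight $\lambda$. Its weight spaces are
finite-dimensional.

Let $\alpha$ be a real root with $\alpha/2\notin\Delta$. We say that $\phi,\phi'$
are {\em separated by $\alpha$} if the roots which are positive on $\phi$ and
negative on $\phi'$ are exactly $\alpha$ and, if it is a root, $2\alpha$.
Fix such $\phi,\phi'$, and take $e\in\fg_\alpha$, $f\in\fg_{-\alpha}$ with
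$[e,f]=\alpha$. Let $\fu^+$ (resp., $\fu^-$) be the sum of the root spaces which
are positive (resp., negative) on both $\phi$ and $\phi'$. These are the
positive and negative parts of $\fg$ for the point of $[\phi,\phi']$ orthogonal
to $\alpha$, so they are stable under $\ad e$ and $\ad f$.

We call a weight $\nu$ {\em non-integral} if
$$(\nu,\alpha)\notin\tfrac12(\alpha,\alpha)\ZZ .$$

\subsection{Localization}\label{loc}
Let $\alpha$ be non-isotropic, so that $e,f$ generate $\fsl_2$ or $\osp(1|2)$.
The even one of the root vectors $f,f^2$ is $\ad$-nilpotent. Hence one can
localize $\cU(\fg)$ at $f$, and in the localization
\begin{equation}\label{ore}
\fu^\pm\,\CC[f,f^{-1}]=\CC[f,f^{-1}]\,\fu^\pm .
\end{equation}

Denote by $\cC_e$ the category of weight modules with non-integral weights on
which $e$ is locally nilpotent. Take $M\in\cC_e$ and let $M^e$ be the kernel
of $e$. For $v\in M^e$ of weight $\nu$ one has $ef^sv=c_sf^{s-1}v$, where
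$$\begin{array}{ll}
c_s=s\bigl(\nu-\tfrac{s-1}{2}\alpha,\alpha\bigr)&\text{if $\alpha$ is even},\\[2pt]
c_{2s}=-s(\alpha,\alpha),\quad c_{2s+1}=(\nu-s\alpha,\alpha)&\text{if $\alpha$ is odd}.
\end{array}$$
In $M[f^{-1}]$ this holds for all $s\in\ZZ$. By non-integrality, $c_s\neq0$ for
$s\neq0$. If $w\in M$ is a weight vector with $e^{s+1}w=0$, then subtracting
a suitable multiple of $f^se^sw$ from $w$ gives a vector killed by $e^s$.
Therefore $M=\CC[f]\otimes M^e$. In particular $M$ embeds in $M[f^{-1}]$, and
$$T_f(M):=M[f^{-1}]/M=\bigoplus_{s>0}f^{-s}M^e .$$
Thus $T_f\colon\cC_e\to\cC_f$ is an exact functor which kills no non-zero module,
and $T_f(M)^f=f^{-1}M^e$. Exchanging $e$ and $f$ gives $T_e\colon\cC_f\to\cC_e$.
If $\alpha\in\Delta_x$, all this applies to $\fg_x$-modules as well.

\subsubsection{}
\begin{lem}{lemT}
(i) If $v\in M$ is $\phi$-singular, then $f^{-1}v\in T_f(M)$ is $\phi'$-singular.

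(ii) If $\lambda$ is non-integral, then
$T_f(L_\phi(\lambda))\cong L_{\phi'}(\lambda+\alpha)$ and
$T_e(L_{\phi'}(\lambda+\alpha))\cong L_\phi(\lambda)$.
\end{lem}
\begin{proof}
The vector $f^{-1}v$ is non-zero and is killed by $f$. By~(\ref{ore}) it is
killed by $\fu^+$. This gives (i).

If $v$ generates $M$, then $M=\cU(\fu^-)\CC[f]v$, so
$T_f(M)=\sum_{s>0}\cU(\fu^-)f^{-s}v$ by~(\ref{ore}). Since $c_s\neq0$ for $s<0$,
the vector $f^{-1}v$ generates $T_f(M)$. Take $M=L_\phi(\lambda)$ and apply this
twice. We find that $T_eT_f(M)$ is generated by a $\phi$-singular vector of weight
$\lambda$, so it maps onto $M$. As an $\fh$-module,
$T_eT_f(M)=\CC[f]\otimes e^{-1}f^{-1}M^e$ is isomorphic to $M$. Hence
$T_eT_f(M)\cong M$. As $T_e$ is exact and kills no non-zero module, $T_f(M)$ is simple.
\end{proof}

\subsection{}
\begin{prop}{propwall}
Let $k$ be as in~(\ref{level}). Let $\phi,\phi'$ be separated by
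$\alpha=j\delta-\da$, where $0<j<u$ and $\da\in\dD$ is not orthogonal to $E_x$.
For $\lambda\in k\Lambda_0+\ZZ\Delta$ set
$$M=L_\phi(\lambda),\qquad
M'=\begin{cases}L_{\phi'}(\lambda-\alpha)&\text{if $\alpha$ is isotropic},\\
L_{\phi'}(\lambda+\alpha)&\text{otherwise}.\end{cases}$$
Let $\nu$ be $\phi$-primitive for $\DS_x(M)$. Set $\nu'=\nu+\alpha$ if
$\alpha\in\Delta_x$ and $\nu'=\nu$ otherwise. Then $\nu'$ is $\phi'$-primitive
for $\DS_x(M')$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemroots} (i), $r^\vee(\lambda,\alpha)\in jr^\vee k+\ZZ$ and
$\frac12r^\vee(\alpha,\alpha)\in\ZZ$. By~(\ref{level}), $jr^\vee k\notin\ZZ$.
Hence all weights in $k\Lambda_0+\ZZ\Delta$ are non-integral. Note that
$\fn_\phi\cap\fg_x=\fn_{\phi'}\cap\fg_x$ if $\alpha\notin\Delta_x$; in this case it
suffices to show that $\DS_x(M')\cong\DS_x(M)$.

Let $\alpha$ be isotropic; then $\alpha\notin\Delta_x$. For the highest weight
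vector $v\in M$ one has $efv=(\lambda,\alpha)v\neq0$, and $fv$ is killed by $f$
and by $\fu^+$. Thus $M'\cong M$.

Let $\alpha$ be non-isotropic. Lemma~\ref{lemT} gives exact sequences
$$0\to M\to M[f^{-1}]\to M'\to0,\qquad 0\to M'\to M'[e^{-1}]\to M\to0 .$$

Suppose that $\alpha\notin\Delta_x$. By Lemma~\ref{lemroots} (iii), $f$ or $e$ is
an even element of $[x,\fg]$. If $f$ is, then it acts on $\DS_x(M[f^{-1}])$ both
invertibly and by zero. So this module vanishes, and the first sequence gives
$\DS_x(M')\cong\DS_x(M)$. If $e$ is, use the second sequence.

Suppose that $\alpha\in\Delta_x$. Then $[x,f]=0$. Localization is a direct limit,
so $\DS_x(M[f^{-1}])=\DS_x(M)[f^{-1}]$. The $\fg_x$-module $\DS_x(M)$ lies in
$\cC_e$ and therefore embeds in its localization. Now the first sequence gives
$\DS_x(M')\cong T_f(\DS_x(M))$. Since $T_f$ is exact, the assertion follows from
Lemma~\ref{lemT} (i).
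\end{proof}

\section{Principal admissible vacuum modules}\label{sect3}
We write $V_k(\fg)$ for $\Vac_k(\fg)$ with its structure of a simple vertex
superalgebra.

\subsection{}
\begin{thm}{thmmain}
Let $x\in\dg_{\bar1}$ with $[x,x]=0$ have maximal rank. Assume that either
$\dg_x=0$ and $k\neq-h^\vee$, or $\dg_x\neq0,\CC$ and $k$ is principal
admissible. Then

(i) $\DS_x(\Vac_k(\fg))\cong\Vac_k(\fg_x)$ as $\fg_x$-modules;

(ii) $\DS_x(V_k(\fg))\cong V_k(\fg_x)$ as vertex superalgebras;

(iii) $\DS_x$ takes $V_k(\fg)$-modules to $V_k(\fg_x)$-modules;

(iv) if $\dg_x$ is simple, $x$ is as in~(\ref{eqx}) and $N$ is a
$V_k(\fg)$-module in $\CO$, then $\DS_x(N)$ is a direct sum, possibly empty, of
principal admissible modules of level $k$.
\end{thm}

The form~(\ref{eqx}) is required in (iv) so that $\fg_x$ inherits a triangular
decomposition. The only non-negative integral level not covered is $k=0$ for
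$\fgl(n|n)$, where the vacuum module is trivial and (i)--(iii) are obvious.

\subsection{Proof of Theorem~\ref{thmmain} (i)}
Set $H=\DS_x(\Vac_k(\fg))$. The eigenspaces of $d$ on $H$ are
finite-dimensional, the eigenvalues lie in $\ZZ_{\leq0}$, and the kernel of $d$
is spanned by the class of the vacuum vector $\vac$.

\subsubsection{Reduction to two inequalities}\label{reduction}
Take the triangular decomposition of $\fg_x$ given by $\dD_x^+$. Each non-zero
subquotient of $H$ contains a singular vector, namely a $\dg_x$-highest vector in
its top $d$-eigenspace. Let
$$\nu=k\Lambda_0+\mu-q\delta,\qquad \mu\in E_x,\quad q\in\ZZ_{\geq0},$$
be a primitive weight of $H$. It is enough to prove that $q=0$. Indeed, if
$0\neq H'\subsetneq H$ were a submodule, then $d$ would have a non-zero kernel
on both $H'$ and $H/H'$. So $H$ is simple, and it contains a vacuum vector.

Put $\zeta=\mu+2\dot\rho_x$. Since $\Omega_x$ is zero on $H$,
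\begin{equation}\label{cas}
(\mu,\zeta)=2q(k+h^\vee).
\end{equation}
If $\dg_x=0$, this gives $q=0$. Let $\dg_x\neq0$. The weight $\mu$ is dominant, so
$\zeta$ is positive on $\dD_x^+$. Take $\theta$ as in Lemma~\ref{lemroots} (ii).
We will show that
\begin{equation}\label{ineq}
u(\mu,\zeta)\leq q(\theta,\zeta)\qquad\text{and}\qquad(\mu,\theta)\leq p .
\end{equation}
Together with~(\ref{level}), (\ref{hvee}) and~(\ref{cas}) this gives
$$2q(p+h^\vee)=u(\mu,\zeta)\leq q(\theta,\zeta)
\leq q\bigl(p+2h^\vee-(\theta,\theta)\bigr).$$
Hence $q\bigl(p+(\theta,\theta)\bigr)\leq0$, that is $q=0$.

\subsubsection{Choice of a direction}\label{direction}
Set $\xi_0=u\zeta/(\theta,\zeta)$. Arbitrarily close to $\xi_0$ there are vectors
$\xi\in\RR\dD\cap S^\perp$ such that

\smallskip
(X1) $(\xi,\da)\leq(\xi,\theta)=u$ for all $\da\in\dD$, and $\xi$ is positive on
$\dD_x^+$;

(X2) $|(\xi,\da)|<1$ for all roots $\da$ orthogonal to $E_x$;

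(X3) if $\dg\neq B(n+1|n)$, then $(\xi,\da)\in\ZZ$ only for
$\da\in\{\pm\theta\}\cup(\pm S)$.
\smallskip

For $B(n+1|n)$ we take $\xi=\xi_0$. In the other cases rescale
$\zeta+\eps\theta$, with a small $\eps>0$, to the hyperplane $(\xi,\theta)=u$ of
$\RR\dD\cap S^\perp$. By Lemma~\ref{lemroots} (ii) the resulting vector satisfies
(X1), (X2), with strict inequalities for $\da\neq\theta$. Now move it slightly to
a generic point of the hyperplane. A root which is constant on the hyperplane
lies in $\RR\theta+\RR S\subset S^\perp$, so it is $\pm\theta$, $\pm\theta/2$ or lies
in $\pm S$. If $\theta/2$ is a root, then $\dg_x=\osp(1|2l)$ and $u$ is odd
by~(\ref{level}). Thus (X3) holds.

Fix such a $\xi$ and set
$$\psi=\Lambda_0+\xi,\qquad\gamma=u\delta-\theta,\qquad
\Gamma=\{j\delta-\da\mid \da\in\dD,\ 0<j<(\xi,\da)\}.$$
Both $\psi$ and $\gamma$ lie in $S^\perp$. The finite set $\Gamma$ is empty if $u=1$.

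\subsubsection{Crossing the walls}
Take a small $\eps>0$ and a generic $\xi'\in\RR\dD$ sufficiently close to
$(1-\eps)\xi$. Let $\phi_\tau=\Lambda_0+\tau\xi'$ for $0<\tau\leq1$. For small
$\tau$ one has $\Vac_k(\fg)=L_{\phi_\tau}(k\Lambda_0)$, and $\nu$ is
$\phi_\tau$-primitive for $H$. As $\tau$ grows to $1$, the roots which pass from
positive to negative are exactly those of $\Gamma$. As $\xi'$ is generic, two of
them do so at the same time only if they are proportional. The root $\gamma$
remains positive, and every root positive on $\phi_1$ is non-negative on $\psi$.

By (X1) and (X2), Proposition~\ref{propwall} applies at each wall. Set
$$\sigma=\sum_{\alpha\in\Gamma}(\sgn\alpha)\,\alpha,\qquad
\sigma_x=\sum_{\alpha\in\Gamma\cap\Delta_x}(\sgn\alpha)\,\alpha,\qquad
\lambda=k\Lambda_0+\sigma .$$
An odd non-isotropic $\alpha\in\Gamma$ is crossed together with $2\alpha$, and the
pair contributes $\alpha$ to these sums. We conclude that
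\begin{equation}\label{prim}
\nu+\sigma_x\ \text{ is $\phi_1$-primitive for }\ \DS_x(L),\qquad
\text{where } L:=L_{\phi_1}(\lambda).
\end{equation}

The space $\fc=\bigoplus_{\alpha\in\Gamma}\fg_\alpha$ is a sum of joint eigenspaces
of $d$ and $\xi$ in $\fg$. So it is $x$-stable and $\DS_x(\fc)=\fc\cap\fg_x$. An
element of $S^\perp$ has the same supertrace on $\fc$ and on its cohomology.
This means that $\sigma$ and $\sigma_x$ agree on $S^\perp$, so
\begin{equation}\label{diff}
\nu+\sigma_x\ \text{ and }\ \lambda+\mu-q\delta\ \text{ agree on } S^\perp .
\end{equation}

\subsubsection{The first inequality}
On the weights of $L$, and hence on those of $\DS_x(L)$, the function $(-,\psi)$ is at
most $(\lambda,\psi)$. By~(\ref{prim}) and~(\ref{diff}) we get $(\mu,\xi)\leq q$.
Letting $\xi$ tend to $\xi_0$ gives the first inequality in~(\ref{ineq}).

\subsubsection{The second inequality}
Let us check that $(\lambda,\gamma)=p$. For $\eta\in\dD_x^+$ let $m_\eta$ be the
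number of integers $j$ with $0<j<(\xi,\eta)$. Then
$$(\sigma,\gamma)=(\sigma_x,\gamma)
=\sum_{\eta\in\dD_x^+}(\sgn\eta)\,m_\eta\,(\eta,\theta).$$
One has $m_\theta=u-1$, and for $B(n+1|n)$ there are no other terms. In the
other cases, the positive roots $\eta\neq\theta$ with $(\eta,\theta)\neq0$ have
$(\eta,\theta)=1$. They are permuted by $\eta\mapsto\theta-\eta$, which preserves
parity, and $m_\eta+m_{\theta-\eta}=u-1$ by (X3). Using~(\ref{hvee}) we obtain
$$(\sigma,\gamma)=(u-1)\Bigl(\tfrac12(\theta,\theta)+(\dot\rho_x,\theta)\Bigr)
=(u-1)h^\vee .$$
So $(\lambda,\gamma)=uk+(u-1)h^\vee=p$.

Let $v$ be the highest weight vector of $L$ and let $0\neq f\in\fg_{-\gamma}$. We
claim that a power of $f$ kills $v$.

If $\dg\neq B(n+1|n)$, then by (X3) the only roots orthogonal to $\psi$ are
$\pm\gamma$ and the elements of $\pm S$. The vector $f^{p+1}v$ is killed by
$\fg_\gamma$, since $(\lambda,\gamma)=p$ and $(\gamma,\gamma)=2$. It is killed by
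$\fg_\beta\subset\fn_{\phi_1}$ for $\beta\in\pm S$, since $[\fg_\beta,f]=0$. The
other root spaces in $\fn_{\phi_1}$ increase the eigenvalue of $\psi$, which is
already maximal. As $L$ is simple, $f^{p+1}v=0$.

If $\dg=B(n+1|n)$, we may take $\theta=\eps_1$, so $\xi=u\eps_1$. The centralizer
$\fl$ of $\psi$ has the roots of $\dg$ with $\eps_1$ replaced by $\gamma$. Thus
$[\fl,\fl]\cong\osp(2n+3|2n)$, and $\gamma$ is the highest weight of its standard
module. The set $\Gamma$ is stable under sign changes of the other coordinates,
so $\lambda$ is orthogonal to them. The top $\psi$-eigenspace of $L$ is therefore
a simple $[\fl,\fl]$-module of highest weight $p\gamma$. It is a subquotient of
the $p$th tensor power of the standard module, hence finite-dimensional. This
proves the claim.

Since $f$ is $\ad$-nilpotent, it acts locally nilpotently on $L$, and so on each
quotient of $\DS_x(L)$. The singular vector provided by~(\ref{prim}) then generates
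a finite-dimensional module over the $\fsl_2$ attached to $\gamma$.
By~(\ref{diff}),
$$0\leq(\nu+\sigma_x,\gamma)=p-(\mu,\theta).$$
This establishes~(\ref{ineq}) and completes the proof of (i).\qed

\subsection{Proof of Theorem~\ref{thmmain} (ii)--(iv)}
The operator $x$ is the zero mode of the field of $xt^{-1}\vac$, so it is a
derivation of all products, both in $V_k(\fg)$ and in its modules. Hence $H$ is a
vertex superalgebra and $\DS_x$ takes $V_k(\fg)$-modules to $H$-modules
(cf.~\cite{GS}, \S~3.2). For $a\in\dg_x$ the class of $at^{-1}\vac$ has the field
$\sum_j(at^j)z^{-j-1}$. So the $\fg_x$-map from the universal vacuum module to $H$
is a homomorphism of vertex superalgebras. By (i) it is onto and its kernel is
the maximal proper submodule. This gives (ii) and (iii).

Part (iv) is (iii) combined with the following theorem, due to Arakawa~\cite{A}
for Lie algebras and to Gorelik and Serganova~\cite{GS2} for $\osp(1|2l)$:
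{\em if $\dot\ft$ is a simple Lie algebra or $\osp(1|2l)$ and $k$ is principal
admissible for $\ft=\dot\ft^{(1)}$, then each $V_k(\ft)$-module in $\CO$ is a direct
sum of principal admissible modules of level $k$.} We use it only here; note that
for $x=0$ statement (iv) is this theorem.

The algebra $\dg_x$ has dual Coxeter number $h^\vee$ and its lacity divides
$r^\vee$, so $k$ is principal admissible for $\fg_x$. (For $B(n+1|n)$ the level in
the usual normalization of $\fsl_2$ is $2k$, and $2k+2=(2p+2)/u$ is again
principal admissible.) For $N\in\CO$ the Cartan subalgebra of $\fg_x$ acts
diagonally on $\DS_x(N)$ and the positive part of $\fg_x$ acts locally finitely.
So $\DS_x(N)$ is a sum of submodules in $\CO$, and the theorem applies to each of
them.\qed

\subsection{Remark}\label{remgap}
The factor $u$ in~(\ref{ineq}) cannot be dropped. For $\fsl_2^{(1)}$ take $p=10$ and
$u=5$. The weight $\nu=k\Lambda_0+3\theta-5\delta$ is admissible, it
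satisfies~(\ref{cas}), and $k\Lambda_0-\nu=5(\delta-\theta)+2\theta$ is a sum of
positive roots. This is a counterexample to Lemma~4.7 in the arXiv version
of~\cite{GS}, according to which $k\Lambda_0$ is the only admissible weight in
$k\Lambda_0+\ZZ\Delta$. The first inequality in~(\ref{ineq}) excludes $\nu$.

\subsection{Remark}
Part (ii) of Thm.~2.2 in~\cite{GS} concerns other integrable modules and involves
no walls. For completeness we recall it, with the argument given there.
Let $\Sigma\supset S$ be a base of $\Delta$, let $\Sigma_x$ be the induced base of
$\Delta_x$, and assume that
$\QQ_{\geq0}\Sigma\cap S^\perp\subset\QQ S+\QQ_{\geq0}\Sigma_x$; this forces
$\dD_x\neq\emptyset$. If $L(\lambda)$ is integrable and $(\lambda,S)=0$, then
$\DS_x(L(\lambda))$ is simple, of highest weight $\lambda$ restricted to $\fg_x$.

Indeed, the weights of $\DS_x(L(\lambda))$ are of the form $\lambda-\nu$ with
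$\nu\in\QQ_{\geq0}\Sigma_x$. The weight $\lambda$ occurs once, because
$\fg_{-\beta}$ kills the highest weight vector for $\beta\in S$. If $\lambda-\nu$ is
primitive, then it is dominant by integrability, and~\S~\ref{Casimir} gives
$(\lambda+(\lambda-\nu)+2\rho_x,\nu)=0$ for $\rho_x=h^\vee\Lambda_0+\dot\rho_x$.
Hence $\nu=0$, and simplicity follows as in~\S~\ref{reduction}.

\section{Appendix}
Here we prove Lemma~\ref{lemroots}. The cases with $\dg_x\neq0,\CC$ are the
following ($n\geq1$).
$$\begin{array}{l|l|c|c|c}
\dg&\dg_x&h^\vee&r^\vee&(\eps_i,\eps_i),\ (\delta_j,\delta_j)\\ \hline
\fsl(n+l|n),\ l\geq2&\fsl_l&l&1&1,\ -1\\
\osp(2n+l|2n),\ l\geq4\text{ even}&\fso_l&l-2&1&1,\ -1\\
\osp(2n+l|2n),\ l\geq3\text{ odd}&\fso_l&l-2&2&1,\ -1\\
\osp(2n|2n+2l),\ l\geq1&\fsp_{2l}&l+1&2&-1/2,\ 1/2\\
\osp(2n+1|2n+2l),\ l\geq1&\osp(1|2l)&l+1/2&4&-1/2,\ 1/2\\
G(3)&\fsl_2&2&3&2/3,\ -2/3\\
F(4)&\fsl_3&3&2&1,\ -3
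\end{array}$$
Distinct coordinates are orthogonal, except that for $G(3)$ one has
$\eps_1+\eps_2+\eps_3=0$ and $(\eps_i,\eps_j)=-1/3$ for $i\neq j$. The roots are
$$\begin{array}{ll}
G(3):&\pm\eps_i,\ \ \eps_i-\eps_j,\ \ \pm2\delta_1,\ \ \pm\delta_1,\ \
\pm\eps_i\pm\delta_1;\\[2pt]
F(4):&\pm\eps_i,\ \ \pm\eps_i\pm\eps_j,\ \ \pm\delta_1,\ \
\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\delta_1).
\end{array}$$
Part (i) is immediate from these data.

In the classical cases $S$ consists of roots $\pm\eps_i\pm\delta_j$ with pairwise
disjoint sets of coordinates. Call a coordinate {\em free} if it does not occur
in $S$. The roots of $\dD_x$ are those which involve only free coordinates. Any
other root involves at most one free coordinate, with coefficient $\pm1$.
For $G(3)$ we may take $S=\{\eps_1+\delta_1\}$; then $\dD_x=\{\pm(\eps_2-\eps_3)\}$ and
we call $\eps_2,\eps_3$ free. For $F(4)$ we may take
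$S=\{\frac12(\eps_1+\eps_2+\eps_3+\delta_1)\}$; then $\dD_x=\{\eps_i-\eps_j\}$ and we
call $\eps_1,\eps_2,\eps_3$ free.

For $\zeta\in E_x$ let $a_i$ be its scalar products with the free coordinates; their
sum is zero if $\dg_x=\fsl_l$. In every case $(\zeta,\da)$ is $0$ or $\pm a_i$ for
$\da\notin\dD_x$. The maximum of $\zeta$ on $\dD_x$ is $\max(a_i-a_j)$ for $\fsl_l$,
the sum of the two largest $|a_i|$ for $\fso_l$ with $l\geq4$, $|a_1|$ for $\fso_3$,
and $2\max|a_i|$ for $\fsp_{2l}$ and $\osp(1|2l)$. Each of these is at least
$\max|a_i|$. Except in the case of $\fso_3$, the root $\theta$ is a long root of
square length $2$, so $(\theta,\eta)\leq1$ for $\eta\in\dD_x\setminus\{\theta\}$, and
its scalar products with the free coordinates are $0$ or $\pm1$. This proves (ii).

Take $\da$ as in (iii). The odd non-isotropic roots are $\pm\delta_j$; they lie in
$\dD_x$ or are orthogonal to $E_x$. So $\da$ is even. There is at most one
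$\beta\in S$ for which $\beta+\da$ or $\beta-\da$ is a root. Indeed, $|S|=1$ in the
exceptional cases, and in the classical ones $\da$ involves one free coordinate
and one coordinate of a single element of $S$. Moreover, $\beta+\da$ and $\beta-\da$
are not both roots. To see this, change the sign of the negative part of the form.
For the resulting Euclidean norm $\beta$ is a longest odd root, while one
of $\beta\pm\da$ is longer than $\beta$.

Therefore one of the spaces $\dg_{\pm\da}$ is spanned by a vector $a$ with $[x,a]=0$.
Since $\da\notin S^\perp$, there is $\beta\in S$ with $(\da,\beta)\neq0$. Write
$\beta=[x,y]$, see~\S~\ref{choice}. Then $[x,[y,a]]=[\beta,a]=\pm(\da,\beta)a$, so
$a\in[x,\dg]$. This proves (iii).\qed

\end{document}
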